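\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\ra}{\rightarrow}

\title[Canonical Maps of Hypersurfaces via a trace]{Canonical Maps of
Hypersurfaces in Abelian Varieties: birationality via a trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catanese and Cesarano proved that a general ample hypersurface $X$ in a general
Abelian variety $A$ has birational canonical map, unless $X$ gives a principal
polarization. We give a short proof, which uses no monodromy and no
degeneration, and which treats all dimensions and all polarization types at
once. We view $X$ as a level set of a rational function $f$, and we add up in
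$A$ the points of a fibre of the map $(f,df)$. The argument applies on every
Abelian variety, to every non-principal complete ample linear system having a
smooth member.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $A=V/\Lambda$ is a complex Abelian variety of dimension $g\geq 2$.
We identify each tangent space of $A$ with $V$, and we write
$\partial_1,\dots,\partial_g$ for the derivatives with respect to linear
coordinates on $V$. An ample hypersurface $X\subset A$ is connected. If its
polarization has type $(d_1,\dots,d_g)$, then by Riemann--Roch
\cite[Chapter 3]{BL} the Pfaffian $d:=d_1\cdots d_g$ satisfies
\begin{equation}\label{RR}
d=h^0(A,\hol_A(X))=X^g/g!\,.
\end{equation}

For $X$ smooth, adjunction gives $\hol_X(K_X)\cong\hol_A(X)|_X$. Theta functions
therefore restrict to canonical forms, and by Lefschetz' theorem the canonical
map $\Phi_X$ is an embedding when $d_1\geq3$. For small $d$ there are too few
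theta functions, and one needs the further canonical forms supplied by the
following well known lemma (compare \cite{CC}, \cite{Ran}).

\begin{lemma}\label{gauss}
Let $X\subset A$ be a smooth ample hypersurface, defined by a theta function
$\theta$. Then $\partial_1\theta,\dots,\partial_g\theta$ restrict to sections of
$\hol_X(K_X)$ without common zeros. The Gauss map
$(\partial_1\theta:\dots:\partial_g\theta):X\ra\PP^{g-1}$ is finite and
surjective, and $\Phi_X$ is a finite morphism.
\end{lemma}

\begin{proof}
Differentiating $\theta(z+\lambda)=e_\lambda(z)\theta(z)$, for
$\lambda\in\Lambda$, we get
$\partial_i\theta(z+\lambda)=e_\lambda(z)\partial_i\theta(z)$ wherever
$\theta(z)=0$. So the $\partial_i\theta$ are sections of $\hol_A(X)|_X$, and by
smoothness they have no common zero. Since this line bundle is ample, neither
map contracts a curve. Surjectivity follows because $\dim X=g-1$.
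\end{proof}

Our purpose is to give a simple proof of the main theorem of \cite{CC}.

\begin{thm}[Catanese--Cesarano]\label{genbirat}
Fix a type $(d_1,\dots,d_g)$ with $d>1$. For a general pair $(A,X)$, where
$X\subset A$ is an ample hypersurface of this type, $\Phi_X$ is birational onto
its image.
\end{thm}

Here, as usual, the pairs of a given type (with a level structure) are
parametrized by an irreducible variety, compare \cite[Chapter 8]{BL}, and
`general' refers to a nonempty Zariski open set. The general $X$ is smooth:
smooth Theta divisors exist \cite{AM}, and their pull-backs by isogenies realize
every type.

The type $(1,1,2)$ is due to Catanese and Schreyer \cite[Theorem 6.4]{CS}, and
the case $g=2$ follows from Pirola's rigidity theorem for hyperelliptic curves
\cite{Pi}. We know of two proofs in general. The one in \cite{CC} reduces to
$d$ prime and specializes to the pull-back of a general Theta divisor. It then
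uses Debarre's theorem on the monodromy of the Gauss map, an analysis of the
intermediate coverings, and a deformation argument. The later proof by Catanese
\cite{Ca} combines specialization criteria with a study of the Theta divisors of
hyperelliptic Jacobians and of their cyclic coverings.

We work instead on one arbitrary Abelian variety, and so we also obtain the
following more precise statement.

\begin{thm}\label{fixed}
Let $D$ be a smooth ample hypersurface, with Pfaffian $d>1$, in any Abelian
variety $A$. Then $\Phi_X$ is birational onto its image for general $X\in|D|$.
\end{thm}

The idea is to treat all the members $\{f=t\}$ of a pencil simultaneously. Their
canonical maps are birational for general $t$ as soon as
$f,\partial_1f,\dots,\partial_gf$ generate the function field of $A$. That a
suitable Abelian function generates this field together with its first
derivatives, as $\wp$ and $\wp'$ do in dimension one, is a classical assertion.
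To our knowledge it goes back to Weierstrass; it is recalled for instance in
\cite{BEL}. We do not assume it: the version we need is proved in Proposition
\ref{key}. The device used there, summing over a fibre, is the one of Abel's
theorem (see \cite{Gr}). A similar trace identity appears in \cite{Abe}, for
fields which are assumed to be closed under differentiation.

Apart from \eqref{RR}, the key steps use only one fact about Abelian varieties
\cite[Theorem 4.9.4 and Proposition 1.2.1]{BL}:

\begin{itemize}
\item[$(*)$] \emph{Every rational map $A\dashrightarrow A$ is a morphism, and is
the composition of an endomorphism and a translation. In particular, its
differential is constant.}
\end{itemize}

\section{Proof of the main theorem \ref{genbirat}}

We fix a smooth ample hypersurface $D=\{\theta=0\}\subset A$ with $d>1$.

In Step \ref{s1} we choose a function $f$ with a simple pole along $D$ and
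without periods. Step \ref{s2} relates the map $F=(f,df)$ to the canonical maps
of the level sets of $f$. Step \ref{s3}, the heart of the proof, shows that $F$
is generically injective. Step \ref{s4} passes from our pencil to the general
pair.

\subsection{Choice of a function without periods.}\label{s1}
We view $H^0(A,\hol_A(D))$ as a space of rational functions. A \emph{period} of
a rational function $f$ is a point $a\in A$ such that $f(x+a)=f(x)$ identically.

\begin{lemma}\label{periods}
There is a nonconstant $f\in H^0(A,\hol_A(D))$ whose only period is $0$.
\end{lemma}

\begin{proof}
Since $D$ is irreducible, it is the polar divisor of every nonconstant $f$ in
this space. Hence the periods of $f$ lie in $G:=\{a\mid D+a=D\}$. The group $G$
is finite, because its orbits in $D$ lie in fibres of the Gauss map.

Let $a\in G$ have order $r>1$. Then $D$ is the pull-back of an ample divisor
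$D'$ on $A':=A/\langle a\rangle$, and the functions with period $a$ form the
subspace $H^0(A',\hol_{A'}(D'))$, of dimension $d/r<d$ by \eqref{RR}. The
constants also form a proper subspace, as $d>1$. We take $f$ outside these
finitely many proper subspaces.
\end{proof}

\subsection{On a level set of $f$, the derivatives of $f$ are ratios of
canonical forms.}\label{s2}
Fix such an $f$, and consider the morphism
$$F:A\setminus D\ra\CC\times V^\vee,\qquad F(x):=(f(x),df_x).$$
For $t\in\CC$, the theta function $\theta_t:=(f-t)\theta$ defines a divisor
$X_t\in|D|$, different from $D$, with $X_t\setminus D=f^{-1}(t)$. These divisors
form a pencil together with the smooth divisor $D$. So for all but finitely many
$t$ the divisor $X_t$ is smooth, and hence irreducible. Differentiating
$\theta_t=(f-t)\theta$ we find
$$\partial_if=\frac{\partial_i\theta_t}{\theta}\qquad\text{on }X_t\setminus D.$$
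When $X_t$ is smooth, numerator and denominator are sections of its canonical
bundle, and $x\mapsto[df_x]$ is its Gauss map. By Lemma \ref{gauss} we obtain,
for such $t$:
\begin{itemize}
\item[(a)] if $x,y\in X_t\setminus D$ and $\Phi_{X_t}(x)=\Phi_{X_t}(y)$, then
$F(x)=F(y)$;
\item[(b)] the fibres of $F$ over $\{t\}\times V^\vee$ are finite;
\item[(c)] the covectors $df_x$, for $x\in X_t\setminus D$, span $V^\vee$.
\end{itemize}

\subsection{The Key Step: adding up the points of a fibre of $F$.}\label{s3}

\begin{prop}\label{key}
The map $F$ is injective on a nonempty Zariski open set $U\subset A\setminus D$.
\end{prop}

\begin{proof}
By (b), $F$ is generically finite onto its image, say of degree $m$. Choose a
smooth dense Zariski open set $W$ in the closure of the image, such that
$U:=F^{-1}(W)\ra W$ is finite and \'etale. Using the group law of $A$, set
$$\alpha(x):=\sum_{F(y)=F(x)}y\qquad(x\in U).$$
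This is a morphism, namely the composition
$U\ra W\ra\operatorname{Sym}^m(A)\ra A$. By $(*)$, its differential is a
constant linear map $M:V\ra V$.

On a small ball $B\subset U$, the $m$ points of the fibre through $x$ are given
by holomorphic maps $\sigma_1,\dots,\sigma_m:B\ra U$, and
$\alpha=\sum_j\sigma_j$. The equality $F\circ\sigma_j=F$ says that
$$f(\sigma_j(x))=f(x)\qquad\text{and}\qquad df_{\sigma_j(x)}=df_x .$$
Differentiating the first equation and substituting the second, we get
$$df_x\circ(d\sigma_j)_x=df_x .$$
Summing over $j$ yields
$$df_x\circ M=m\,df_x$$
for $x\in B$, hence for all $x\in A\setminus D$ by analytic continuation. Now
(c) forces $M=m\cdot\mathrm{id}_V$, that is,
$$\alpha(x)=mx+c\qquad\text{for some }c\in A.$$

But $\alpha$ is constant on the fibres of $F$, so $m(\sigma_j(x)-x)=0$. As $B$
is connected and $A$ has finitely many $m$-torsion points, $\sigma_j(x)=x+a_j$
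with $a_j$ constant. Then $f(x+a_j)=f(x)$ holds on $B$, hence identically, and
$a_j=0$ by the choice of $f$. So all the $\sigma_j$ coincide, and $m=1$.
\end{proof}

Since $f$ is nonconstant on $U$, for all but finitely many $t$ the divisor $X_t$
is smooth and meets $U$. By (a) and Proposition \ref{key}, $\Phi_{X_t}$ is then
injective on the dense open set $X_t\cap U$. Therefore
\begin{equation}\label{pencil}
\Phi_{X_t}\text{ is birational onto its image for all but finitely many }t.
\end{equation}

\subsection{From one pencil to the general pair.}\label{s4}
It remains to recall that birationality is an open condition. General results of
this kind are proved in \cite{Ca}; for finite morphisms, semicontinuity is
enough.

\begin{lemma}\label{open}
Let $\sX\ra S$ be a smooth projective family, over a variety $S$, of ample
hypersurfaces of a fixed type in Abelian varieties. The set of $s\in S$ such
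that $\Phi_{\sX_s}$ is birational onto its image is Zariski open.
\end{lemma}

\begin{proof}
The geometric genus of the fibres is constant, as are all Hodge numbers in a
smooth projective family. By cohomology and base change
\cite[Corollary III.12.9]{Ha}, locally on $S$ the canonical maps fit together
into a morphism $\Phi:\sX\ra\PP^N\times S$, which is finite by Lemma
\ref{gauss}. Let $Z\subset\PP^N\times S$ be the set of points over which the
fibre of $\Phi$ has length at least $2$. It is closed, since this length is the
dimension of the fibre of the coherent sheaf $\Phi_*\hol_{\sX}$. Now
$\Phi_{\sX_s}$ is birational onto its image exactly when $\dim Z_s<g-1$. This is
an open condition on $s$, because $Z\ra S$ is proper.
\end{proof}

\begin{proof}[Proof of Theorems \ref{genbirat} and \ref{fixed}]
Apply Lemma \ref{open} to the family of all pairs $(A,X)$ of the given type with
$X$ smooth, respectively to the family of the smooth members of $|D|$. In both
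cases the base is irreducible, and the open set of the lemma is nonempty by
\eqref{pencil}.
\end{proof}

\section{Remarks on the hypotheses}

The assumption $d>1$ was used only to have a nonconstant $f$. It is necessary:
for $d=1$ the canonical map of a smooth $X$ is its Gauss map, which has degree
$g!$.

Theorem \ref{fixed} shows that $A$ need not be general. The generality of $X$ in
its linear system, on the other hand, cannot be dropped: for the type $(1,1,2)$,
the pull-back of a smooth Theta divisor has canonical map of degree $2$
\cite[Theorem 6.4]{CS}.

Finally, it is conjectured in \cite{CC} that $\Phi_X$ is an embedding for a
general pair with $d\geq g+1$. Our argument looks only at the general fibre of
$F$, and does not address this conjecture.

\end{document}
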